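\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}

\title{Random walk on heat balls in arbitrary domains -\\ The exact order of the number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random walk on heat balls of Deaconu and Herrmann solves the Initial-Boundary Value Problem for the heat equation in $O(|\log\eps|)$ steps on average when the domain is $0$-thick. We remove this hypothesis and determine, in every domain and up to constants depending only on the dimension, the mean number of steps from the worst starting point. The logarithmic rate holds whenever Hardy's inequality does, and this inequality is equivalent to an exponential tail for the number of steps. We also obtain the optimal bounds valid in all domains and the exact constant in Lipschitz domains. Finally, in dimension at least three, a bi-Lipschitz map can change the rate from $|\log\eps|$ to $\log^2\eps$, so that no condition of thickness type characterizes the logarithmic rate.
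\end{abstract}

\section{Introduction}
This paper deals with the cost of a Monte Carlo method for the problem
\[
\left\{\begin{array}{ll}
\partial_t u=\Delta u & \mbox{in }\R_+\times\D,\\
u=f & \mbox{on }\R_+\times\partial\D,\\
u(0,\cdot)=f_0 & \mbox{in }\D,
\end{array}\right.
\]
where $\D\ne\R^d$ is a domain of $\R^d$, $d\ge2$. The value $u(t,x)$ is the mean of the data at the point where a Brownian path, run backward in time from $(t,x)$, leaves the cylinder. This point can be sampled by a random walk whose steps are adapted to the distance $\delta(x)$ from $x$ to $\partial\D$. The cost is then the number of steps needed to come close to the boundary.

For Laplace's equation, the corresponding method is the walk on spheres (WOS) of Muller \cite{Muller}, stopped at distance $r$ from $\partial\D$. Motoo \cite{Motoo} proved that it needs $O(|\log r|)$ steps in convex domains, and Sabelfeld \cite{Sabelfeld} studied this rate by renewal theory. The most general result is due to Binder and Braverman \cite{BB}. They call a bounded domain \emph{$\gamma$-thick}, $0\le\gamma\le d$, if the $(d-\gamma)$-dimensional Hausdorff content of $B(x,s)\setminus\D$ is at least $cs^{d-\gamma}$ for all $x\in\partial\D$ and $s<1$. In such a domain they bound the mean number of steps by
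\begin{equation}\label{eq:BB}
O(|\log r|)\ \mbox{ if }\gamma<2,\qquad O(\log^2r)\ \mbox{ if }\gamma=2,\qquad O(r^{-(2-4/\gamma)})\ \mbox{ if }\gamma>2.
\end{equation}
These bounds are attained within each class, but they do not give the rate of an individual domain. Exponential tail bounds, explicit in the dimension, are proved in \cite{BCLPZ} for convex and nearly convex domains.

For the heat equation, Deaconu and Herrmann \cite{DH} introduced the following walk on heat balls. Set $\kappa=2d/e$ and $\alpha(t,x)=\min(t,\delta^2(x)/\kappa)$. Let $(R_n)$ and $(V_n)$ be independent i.i.d.\ sequences, where $V_n$ is uniform on the unit sphere and $-\frac d2\log R_n$ has the gamma distribution with shape $\frac d2+1$ and scale $1$. Put $\rho_n=\sqrt{eR_n\log(1/R_n)}\in\,]0,1]$. We write $R,\rho,V$ for generic copies.

\medskip
\centerline{\bf ALGORITHM}
\smallskip
\noindent\fbox{\parbox{0.97\linewidth}{
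{\bf Initialisation:} $(T_0,X_0)=(t,x)$ and $\eps>0$.\\
{\bf Step n:} with $\alpha_n=\alpha(T_n,X_n)$,
\[
T_{n+1}=T_n-\alpha_nR_{n+1},\qquad X_{n+1}=X_n+\sqrt{\kappa\alpha_n}\,\rho_{n+1}V_{n+1}.
\]
{\bf Stop} at $\N_\eps=\inf\{n\ge0:\ \alpha_n\le\eps\}$.}}
\medskip

Their efficiency theorem \cite[Theorem 4.2]{DH} states that, if $\D\subset B(0,1)$ is $0$-thick, then
\begin{equation}\label{eq:DH}
\sup_{t,x}\E_{(t,x)}[\N_\eps]\le C|\log\eps|\quad\mbox{for $\eps$ small enough.}
\end{equation}
Such walks have since been extended to Neumann conditions \cite{Bao} and to Fokker--Planck equations \cite{Bai}. To our knowledge, \eqref{eq:BB} and \eqref{eq:DH} have remained the best bounds on the number of steps in rough domains.

To state our results we need some notation. Throughout, $r=\sqrt{\kappa\eps}$ is the spatial tolerance and $\D_r=\{x\in\D:\delta(x)>r\}$. We denote by $(B_s)$ the Brownian motion with generator $\Delta$, and by $\tau$ and $\tau_r$ its exit times from $\D$ and $\D_r$. For $0<t\le\infty$, set $\bar\alpha_t=\sup_x\alpha(t,x)$ and
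\[
\M_t(\eps)=\sup_{s\le t,\ x\in\D}\E_{(s,x)}[\N_\eps],\qquad
\A_t(r)=\sup_{x\in\D_r}\E_x\int_0^{t\wedge\tau_r}\frac{\dint s}{\delta^2(B_s)},
\]
the first supremum being over finite $s$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$, and $\asymp$ means that the ratio lies between two such constants. The first result (Theorems \ref{thm:order} and \ref{thm:worst}) requires no hypothesis on $\D$.

\medskip\noindent{\bf Exact order.} \emph{For $\eps\le\bar\alpha_t/2$,
\[
\M_t(\eps)\asymp\log(\bar\alpha_t/\eps)+\A_t(r).
\]
In a bounded domain, $\M_\infty(\eps)$ is $O(\log^2\eps)$ if $d=2$ and $o(\eps^{-(1-2/d)})$ if $d\ge3$.}

\medskip\noindent Neither bound can be improved (Proposition \ref{prop:perf}). In particular, \eqref{eq:DH} holds \emph{if and only if} the solution of $-\Delta v=\delta^{-2}$ in $\D_r$ with zero boundary values is uniformly $O(|\log r|)$. The next result (Theorem \ref{thm:hardy}) involves Hardy's inequality
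\begin{equation}\label{eq:hardy}
\int\frac{u^2}{\delta^2}\le H\int|\nabla u|^2,\qquad \forall u\in\mathcal C_c^\infty(\D).
\end{equation}

\noindent{\bf Efficiency result.} \emph{Let $\D\subset B(0,1)$. Then \eqref{eq:hardy} holds for some $H<\infty$ if and only if there is $\theta>0$ such that
$\P_{(t,x)}(\N_\eps>n)\le C\eps^{-2-d/4}e^{-\theta n}$ for all $t,x,n$ and $\eps<1$. In that case $\M_\infty(\eps)\le C(1+H)|\log\eps|$ for $\eps\le\bar\alpha_\infty/2$.}

\medskip\noindent Every $\gamma$-thick domain with $\gamma<2$ satisfies \eqref{eq:hardy}, by theorems of Ancona \cite{Ancona} and Lewis \cite{Lewis}; see \cite{KLT} for the formulation with Hausdorff contents. For $d\ge3$ the inequality also allows thin boundary pieces \cite{KZ,Lehrback}. We thus obtain the logarithmic rate in domains for which \eqref{eq:BB} gives only a power of $r$. For Lipschitz domains we identify the constant (Theorem \ref{thm:lip}).

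\medskip\noindent{\bf Asymptotic result.} \emph{In a bounded Lipschitz domain,
\[
\lim_{\eps\to0}\frac{\E_{(t,x)}[\N_\eps]}{|\log\eps|}=\Lambda_d\,\P_x(\tau<t)+\Lambda'_d\,\P_x(\tau>t),
\]
where $\Lambda_d$ and $\Lambda_d'$ are explicit and $\Lambda_d\sim d$ as $d\to\infty$.}

\medskip\noindent One would like to replace the criterion $\A_\infty(r)=O(|\log r|)$ by a condition on contents or capacities, or by an inequality such as \eqref{eq:hardy}. Such conditions are invariant under bi-Lipschitz maps, and Theorem \ref{thm:unstable} shows that none of them can be equivalent to \eqref{eq:DH}.

\medskip\noindent{\bf Instability result.} \emph{For $d\ge3$ there are two bi-Lipschitz equivalent bounded domains in which $\M_\infty(\eps)$ is of order $|\log\eps|$ and $\log^2\eps$ respectively. No larger gap is possible when the first rate is logarithmic.}

\medskip\noindent We have not treated this last question in the plane. Note also that the two-sided estimate concerns the worst starting point, as \eqref{eq:DH} does.

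Section 2 attaches a Brownian clock to the walk, and Section 3 compares this clock with the number of steps. Section 4 is devoted to the logarithmic rate and Section 5 to the examples. Appendix B shows that our estimates of $\M_\infty$ also hold for the classical WOS.

\section{A Brownian clock associated to the random walk}
In this section we realize the walk along a Brownian path. Put $\ell_n=\sqrt{\kappa\alpha_n}\le\delta(X_n)$. Step $n$, which leads from $(T_n,X_n)$ to $(T_{n+1},X_{n+1})$, is called a \emph{space step} if $\ell_n=\delta(X_n)$. Otherwise $\alpha_n=T_n$ and it is called a \emph{time step}.

We use the following fact from \cite[proof of Proposition 2.2]{DH}. If $B_0=0$ and $\alpha>0$, the first time $s>0$ at which $|B_s|^2=2ds\log(\alpha/s)$ has the law of $\alpha R$, and the direction of $B_s$ at that time is uniform and independent of it. By iteration we obtain stopping times $0=\sigma_0<\sigma_1<\dots$ such that, almost surely,
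\[
(T_n,X_n)=(t-\sigma_n,B_{\sigma_n}),\qquad |B_s-X_n|<\ell_n\quad\mbox{for }\sigma_n\le s\le\sigma_{n+1}.
\]
Thus $\sigma_n<t\wedge\tau$, and $\alpha_n$ converges by continuity. Since $\sum\alpha_nR_{n+1}\le t$, the limit is zero, and so $\sigma_n\to t\wedge\tau$. The \emph{clock} is
\[
A_s=\int_0^s\delta^{-2}(B_u)\dint u .
\]

\begin{lemma}\label{lem:step}
There are i.i.d.\ variables $\xi_n$, whose law depends only on $d$, such that $\xi_{n+1}$ is independent of the past at time $\sigma_n$,
\[
A_{\sigma_{n+1}}-A_{\sigma_n}\le\xi_{n+1}\qquad\mbox{and}\qquad \E[e^{3\xi_1/32}]<\infty .
\]
\end{lemma}
\begin{proof}
Take $\xi_{n+1}=\int_{\sigma_n}^{\sigma_{n+1}}(\ell_n-|B_s-X_n|)^{-2}\dint s$. By scaling and the strong Markov property, only the exponential moment needs a proof, and we may assume $X_0=0$ and $\ell_0=1$. The function $\Psi(y)=(1-|y|^2)^{1/4}$ satisfies
\[
-\frac{\Delta\Psi}{\Psi}=\frac{d}{2(1-|y|^2)}+\frac{3|y|^2}{4(1-|y|^2)^2}\ge\frac{3}{16(1-|y|)^2}.
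\]
It\^o's formula and Fatou's lemma give $\E[e^{3\xi_1/16}(1-\rho_1^2)^{1/4}]\le1$. By the Cauchy--Schwarz inequality, $\E[e^{3\xi_1/32}]^2\le\E[(1-\rho^2)^{-1/4}]$, which is finite by Lemma \ref{lem:mom}.
\end{proof}

For an open set $O$, let $G_Of(x)$ be the mean of $\int f(B_s)\dint s$ up to the exit time from $O$. We shall use three classical facts.
\begin{itemize}
\item[(P1)] If $\phi\ge0$ is continuous and $-\Delta\phi\ge f\ge0$ in $O$ in the sense of distributions, then $G_Of\le\phi$. This is the Riesz decomposition.
\item[(P2)] If $\phi>0$ is $\mathcal C^2$ and $-\Delta\phi\ge\lambda\delta^{-2}\phi$ in $O$, then $\lambda\int u^2\delta^{-2}\le\int|\nabla u|^2$ for $u\in\mathcal C_c^\infty(O)$. It suffices to test against $u^2/\phi$.
\item[(P3)] If $f\ge0$ vanishes outside a closed set $K$, then $G_Of(x)$ is at most the probability of hitting $K$ before leaving $O$, times the supremum of $G_Of$ over the possible entrance points.
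\end{itemize}

\section{The number of steps in a general domain}
We now show that the clock measures the cost of the algorithm. The difficulty is that the path may leave $\D_r$ in the middle of a step without the algorithm stopping.

\begin{thm}\label{thm:order}
For every domain $\D\ne\R^d$, every $0<t\le\infty$ and $0<\eps\le\bar\alpha_t/2$,
\[
c\,\big(\log(\bar\alpha_t/\eps)+\A_t(r)\big)\le\M_t(\eps)\le C\,\big(\log(\bar\alpha_t/\eps)+\A_t(r)\big).
\]
\end{thm}
\begin{proof}
By monotonicity it is enough to treat $t<\infty$. Each step before $\N_\eps$ lowers $T_n$ by at least $\eps R_{n+1}$, so $\M_t(\eps)\le t/(\eps\E[R])<\infty$.

\medskip\noindent\emph{Step 1. Lower bounds.} Start from $(t,x)$. We have $T_{n+1}\ge\alpha_n(1-R_{n+1})$ and $\delta(X_{n+1})\ge\ell_n(1-\rho_{n+1})$. Hence
$\alpha_{n+1}\ge\alpha_n(1-R_{n+1})(1-\rho_{n+1})^2$.
Wald's identity and Lemma \ref{lem:mom} give $\E[\N_\eps]\ge c\log(\alpha(t,x)/\eps)$.

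When the algorithm stops, either $T_n\le\eps$ or $\delta(X_n)\le r$. Therefore
\begin{equation}\label{eq:low}
A_{(t-\eps)\wedge\tau_r}\le\xi_1+\dots+\xi_{\N_\eps}\qquad\mbox{and}\qquad \E_x[A_{(t-\eps)\wedge\tau_r}]\le C\,\E_{(t,x)}[\N_\eps].
\end{equation}
Since $t-\eps\ge t/2$, and $\A_t(r)\le2\A_{t/2}(r)$ by the Markov property, the lower bound follows.

\medskip\noindent\emph{Step 2. Time steps.} From now on the starting point is any $(s,x)$ with $s\le t$ and $x\in\D_r$. The nonnegative sequence $\log^+(2(T_n\wedge\bar\alpha_t)/\eps)$ is non-increasing. At a time step $n<\N_\eps$ we have $\eps<T_n\le\bar\alpha_t$ and $T_{n+1}=T_n(1-R_{n+1})$, so the sequence drops by at least $\min(\log2,R_{n+1})$. The mean number of time steps before $\N_\eps$ is thus at most $C\log(\bar\alpha_t/\eps)$.

\medskip\noindent\emph{Step 3. Space steps before $\tau_r$.} Let $K=\inf\{n:\sigma_n\ge\tau_r\}$ and let $J$ be the set of space steps $n<K$. During a space step, $\delta(B_u)\le2\ell_n$. The step lasts $\ell_n^2R_{n+1}/\kappa$, so the clock advances by at least $R_{n+1}/(4\kappa)$. All the steps of $J$, except possibly one, end before $t\wedge\tau_r$. Hence
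\[
\sum_{n\in J}R_{n+1}\le1+4\kappa A_{t\wedge\tau_r}.
\]
The event $\{n\in J\}$ is determined at time $\sigma_n$, and so $\E[\#J]\le C(1+\A_t(r))$.

\medskip\noindent\emph{Step 4. Restarting.} We claim that
\begin{equation}\label{eq:restart}
\P(K<\infty,\ \N_\eps>K+1)\le1-c.
\end{equation}
On $\{K<\infty\}$, the point $y=B_{\tau_r}$ is at distance $r$ from some $z\in\partial\D$. The open ball $B(X_{K-1},\ell_{K-1})$ does not contain $z$, so it is disjoint from a closed half-space containing $z$. All these objects are determined at time $\tau_r$. With conditional probability at least $c$, the path goes from $y$ to this half-space without leaving $B(y,2r)$. The current step must end before then, and so $\delta(X_K)\le3r$.

Assume that this occurs. If step $K$ is a space step, let $\nu$ be the unit vector pointing from $X_K$ to a nearest boundary point. Then $\delta(X_{K+1})\le r$ as soon as $|\nu-\rho_{K+1}V_{K+1}|\le1/3$. If it is a time step, then $T_K\le9\eps$, and $T_{K+1}\le\eps$ as soon as $R_{K+1}\ge8/9$. Both events have a positive probability depending only on $d$, which proves \eqref{eq:restart}.

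Let $S<\infty$ be the supremum, over the starting points, of the mean number of space steps before $\N_\eps$. The Markov property at index $K+1$ yields
\[
S\le C(1+\A_t(r))+1+(1-c)S .
\]
Thus $S\le C(1+\A_t(r))$. We conclude by Step 2, since $\log(\bar\alpha_t/\eps)\ge\log2$.
\end{proof}

The worst case can now be found by comparison with a radial equation. The exponents are those of \eqref{eq:BB} for $\gamma=d$.

\begin{thm}\label{thm:worst}
For every domain $\D\ne\R^d$, $t<\infty$ and $\eps\le\bar\alpha_t/2$,
\[
\M_t(\eps)\le C\log^2(t/\eps)\ \mbox{ if }d=2,\qquad \M_t(\eps)\le C(t/\eps)^{1-2/d}\ \mbox{ if }d\ge3 .
\]
If $\D$ is bounded then, as $\eps\to0$, $\M_\infty(\eps)=O(\log^2\eps)$ if $d=2$ and $\M_\infty(\eps)=o(\eps^{-(1-2/d)})$ if $d\ge3$.
\end{thm}
\begin{proof}
Fix $h>r$ and define, for $s\ge r$,
\[
g(s)=\int_r^{s\wedge h}u^{1-d}\int_u^hv^{d-3}\dint v\dint u .
\]
This function is non-decreasing, of class $\mathcal C^{1,1}$, and $g''+(d-1)g'/s=-s^{-2}1_{\{s<h\}}$. The function $\delta^2(y)-|y|^2$ is concave, being an infimum of affine functions, and $|\nabla\delta|=1$ almost everywhere. Hence $\Delta\delta\le(d-1)/\delta$ in the sense of distributions, and $-\Delta(g\circ\delta)\ge\delta^{-2}1_{\{\delta<h\}}$ in $\D_r$. By (P1),
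\begin{equation}\label{eq:g}
G_{\D_r}(\delta^{-2}1_{\{\delta<h\}})\le g(h),\qquad\mbox{so that}\qquad \A_t(r)\le g(h)+t/h^2 .
\end{equation}
If $d=2$, then $g(h)=\frac12\log^2(h/r)$ and we take $h=\sqrt{\kappa t}$. If $d\ge3$, then $g(h)\le(h/r)^{d-2}$ and we take $h=r(t/\eps)^{1/d}$. Theorem \ref{thm:order} gives the first assertion.

Let $\D$ be bounded. For $d=2$, take for $h$ the diameter of $\D$ in the first inequality of \eqref{eq:g}. For $d\ge3$, recall that the Newtonian potential of a set of volume $m$ is at most $Cm^{2/d}$. Let $m(\eta)$ be the volume of $\{y\in\D:\delta(y)<\eta\}$, which tends to $0$ with $\eta$. Then
\[
\A_\infty(r)\le(h/r)^{d-2}+Ch^{-2}m(\eta)^{2/d}+C\eta^{-2}|\D|^{2/d}.
\]
The choice $h=br^{1-2/d}$ gives $\limsup_{r\to0}r^{2-4/d}\A_\infty(r)\le b^{d-2}+Cb^{-2}m(\eta)^{2/d}$. It remains to let $\eta\to0$ and then $b\to0$.
\end{proof}

\section{The logarithmic rate}
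In this section $\D\subset B(0,1)$, so that $\alpha\le1/\kappa<1$. For $r\ge0$, let $H(r)$ be the best constant in \eqref{eq:hardy} for $u\in\mathcal C_c^\infty(\D_r)$, where $\delta$ is still the distance to $\partial\D$. It is finite for $r>0$, and $H(0)=\sup_{r>0}H(r)$.

\begin{thm}\label{thm:hardy}
\begin{enumerate}
\item For $\eps\le\bar\alpha_\infty/2$,
\[
c\,H(r)\le\M_\infty(\eps)\le C\,(1+H(r))\,|\log\eps| .
\]
\item The following statements are equivalent:
\begin{enumerate}
\item $H(0)<\infty$;
\item there is $\theta>0$ such that $\P_{(t,x)}(\N_\eps>n)\le C\eps^{-2-d/4}e^{-\theta n}$ for all $t,x,n$ and $\eps<1$;
\item there is $\theta>0$ such that $\sup_{t,x}\E_{(t,x)}[e^{\theta\N_\eps}]<\infty$ for every $\eps>0$.
\end{enumerate}
Under (a), one can take $\theta=c/(1+H(0))$ in (b).
\end{enumerate}
\end{thm}

\subsection{A barrier related to Hardy's inequality}
The link between \eqref{eq:hardy} and positive supersolutions is that of Ancona's strong barriers \cite{Ancona}. We need a barrier with a polynomial bound.

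\begin{lemma}\label{lem:barrier}
Let $r\ge0$ with $H(r)<\infty$, and $\lambda=1/(2+2H(r))$. There is $v\in\mathcal C^2(\D_r)$ such that
\[
-\Delta v=\lambda\delta^{-2}v+1,\qquad 0\le v\le C\delta^{-d/2}.
\]
If $r=0$, then moreover $v\ge\delta^2/(2d)$, and the mean $m(s)$ of $v$ on the sphere of center $y$ and radius $s<\delta(y)$ satisfies
\begin{equation}\label{eq:mean}
m(s)\le v(y)\exp\Big(-\frac{\lambda s^2}{8d\,\delta^2(y)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
On $H_0^1(\D_r)$ we have $\int(|\nabla u|^2-\lambda\delta^{-2}u^2)\ge\frac12\int|\nabla u|^2$. The Lax--Milgram theorem provides a solution $v$, which is $\mathcal C^2$ because $\delta^{-2}$ is locally Lipschitz. Testing against $v^-$ shows that $v\ge0$. Testing against $v$ and using Poincar\'e's inequality in $B(0,1)$ gives $\|v\|_2\le C$.

Extended by zero, $v$ is a weak subsolution in $\D$. In the ball of center $y$ and radius $s=\delta(y)/2$ it therefore satisfies $-\Delta v\le s^{-2}v+1$. The local maximum principle \cite[Theorems 8.17 and 8.25]{GT} states that such a function obeys $v(y)\le C(s^{-d/2}\|v\|_2+s^2)$. This is the upper bound.

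Let $r=0$. By (P1), $v(y)$ is at least the mean exit time from $B(y,\delta(y))$, which is $\delta^2(y)/(2d)$. In this ball $\delta\le2\delta(y)$, and $m$ is non-increasing since $v$ is superharmonic. Green's formula gives
\[
m'(s)\le-\frac{\lambda}{4\delta^2(y)}\,s^{1-d}\int_0^su^{d-1}m(u)\dint u\le-\frac{\lambda s}{4d\,\delta^2(y)}\,m(s),
\]
and \eqref{eq:mean} follows.
\end{proof}

\subsection{Rate of convergence under Hardy's inequality}
\begin{proof}[Proof of Theorem \ref{thm:hardy}]
\emph{Step 1. The mean.} The function $\phi=G_{\D_r}(\delta^{-2})$ satisfies $-\Delta\phi=\delta^{-2}\ge\delta^{-2}\phi/\A_\infty(r)$. By (P2), $H(r)\le\A_\infty(r)$.

Conversely, let $\phi=v+r^2$ with $v$ as in Lemma \ref{lem:barrier}. Since $\lambda r^2\delta^{-2}\le1$ in $\D_r$, we have
$-\Delta\log\phi\ge-\Delta\phi/\phi\ge\lambda\delta^{-2}$.
Applying (P1) to $\log(\phi/r^2)\ge0$, we get $\lambda\A_\infty(r)\le\log(1+Cr^{-2-d/2})\le C|\log\eps|$. The first assertion now follows from Theorem \ref{thm:order}.

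\medskip\noindent\emph{Step 2. (a) implies (b).} Let $v$ be the barrier for $r=0$ and $W_n=v(X_n)(T_n\wedge1)$. We condition on the past and on $R_{n+1}$, and use \eqref{eq:mean}. At a space step, the conditional mean of $W_{n+1}$ is at most $W_n\exp(-\lambda\rho_{n+1}^2/(8d))$. At a time step $T_n<1$, and it is at most $W_n(1-R_{n+1})$. Hence $\E[W_n]\le e^{-\theta n}W_0$ with $\theta=c\lambda$.

We may assume $\alpha(t,x)>\eps$, and then $W_0\le C\eps^{-d/4}$. On $\{\N_\eps>n\}$ we have $W_n\ge c\eps^2$. Markov's inequality gives (b). Clearly (b) implies (c), with a smaller $\theta$.

\medskip\noindent\emph{Step 3. (c) implies (a).} By Lemma \ref{lem:step} there is $\lambda>0$, independent of $\eps$, such that $m:=\E[e^{2\lambda\xi_1}]\le e^\theta$. The sequence $m^{-n}e^{2\lambda(\xi_1+\dots+\xi_n)}$ is a positive martingale. By \eqref{eq:low}, optional stopping and the Cauchy--Schwarz inequality,
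\[
\E_x\big[e^{\lambda A_{(t-\eps)\wedge\tau_r}}\big]^2\le\E_{(t,x)}[m^{\N_\eps}]\le\E_{(t,x)}[e^{\theta\N_\eps}].
\]
Letting $t\to\infty$, we see that $\phi(x)=\E_x[e^{\lambda A_{\tau_r}}]$ is bounded. By the Markov property $\phi=1+\lambda G_{\D_r}(\delta^{-2}\phi)$, so $\phi$ is $\mathcal C^2$ and $-\Delta\phi=\lambda\delta^{-2}\phi$ in $\D_r$. Then (P2) gives $H(r)\le1/\lambda$ for every $r>0$.
\end{proof}

\subsection{The constant in Lipschitz domains}
Let $V^1$ be the first coordinate of $V$, and set
\[
\frac1{\Lambda_d}=-2\,\E[\log(1+\rho V^1)],\qquad \frac1{\Lambda_d'}=-\E[\log(1-R)].
\]
The first quantity is the drift of $-\log\delta^2(X_n)$ for space steps in a half-space.

\begin{thm}\label{thm:lip}
Let $\D$ be a bounded Lipschitz domain, $t>0$ and $x\in\D$. As $\eps\to0$,
\[
\frac{\N_\eps}{|\log\eps|}\longrightarrow\Lambda_d1_{\{\tau<t\}}+\Lambda_d'1_{\{\tau>t\}}\quad\mbox{in $L^p$, for every $p<\infty$.}
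\]
Moreover $\Lambda_d\sim d$ as $d\to\infty$.
\end{thm}
\begin{proof}
By scaling we may assume $\D\subset B(0,1)$. The domain is $0$-thick, so \eqref{eq:hardy} holds and $\N_\eps/|\log\eps|$ is bounded in every $L^p$ for small $\eps$, by Theorem \ref{thm:hardy}. It suffices to prove convergence in probability. Note that $\P(\tau=t)=0$.

\medskip\noindent\emph{Step 1. The event $\{\tau>t\}$.} Here $T_n\to0$ while $\delta(X_n)\to\delta(B_t)>0$. All but finitely many steps are time steps. By the law of large numbers $n^{-1}\log\alpha_n\to-1/\Lambda_d'$, and so $\N_\eps/|\log\eps|\to\Lambda_d'$.

\medskip\noindent\emph{Step 2. Flatness along the walk.} On $\{\tau<t\}$, all but finitely many steps are space steps, and $X_n\to\zeta:=B_\tau$. Let $\nu(y)$ be a measurable choice of the unit vector pointing to $y$ from a nearest boundary point, and
\[
\vartheta(y)=\sup_{|z|\le1}\Big|\frac{\delta(y+\delta(y)z)}{\delta(y)}-1-z\cdot\nu(y)\Big| .
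\]
Harmonic measure in a Lipschitz domain is absolutely continuous with respect to surface measure \cite{Dahlberg}. By Rademacher's theorem, $\partial\D$ almost surely has a tangent plane at $\zeta$. If $\nu_0$ is the inner normal there, $\delta(y)=(y-\zeta)\cdot\nu_0+o(|y-\zeta|)$ in $\overline\D$.

Let $y\to\zeta$ with $|y-\zeta|\le K\delta(y)$, $K$ fixed. Then $\delta(y+\delta(y)z)/\delta(y)=1+z\cdot\nu_0+o(1)$ uniformly in $|z|\le1$. The choice $z=-\nu(y)$ shows that $\nu(y)\to\nu_0$, and thus $\vartheta(y)\to0$.

By the exterior cone condition, applied in successive dyadic annuli, $\P_y(|B_\tau-y|>K\delta(y))\to0$ as $K\to\infty$, uniformly in $y$. Using this at time $\sigma_n$, we deduce that $\vartheta(X_n)1_{\{\tau<t\}}\to0$ in probability.

\medskip\noindent\emph{Step 3. The event $\{\tau<t\}$.} The variables $Y_{n+1}=\log(1+\rho_{n+1}V_{n+1}\cdot\nu(X_n))$ are i.i.d.\ with mean $-1/(2\Lambda_d)$. Put $e_{n+1}=\log(\delta(X_{n+1})/\delta(X_n))-Y_{n+1}$. At a space step, $|e_{n+1}|\le\vartheta(X_n)/(1-\rho_{n+1})$. At any step, $|e_{n+1}|\le2\log(2/(1-\rho_{n+1}))$, which is integrable. Hence $e_n1_{\{\tau<t\}}\to0$ in $L^1$. Since $T_k\ge t-\tau>0$, the law of large numbers gives
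\[
\frac1n\max_{k\le n}\Big|\log\alpha_k+\frac{k}{\Lambda_d}\Big|\,1_{\{\tau<t\}}\longrightarrow0\quad\mbox{in probability.}
\]
Taking $n=\lceil2\Lambda_d|\log\eps|\rceil$, we obtain $\N_\eps/|\log\eps|\to\Lambda_d$ in probability on $\{\tau<t\}$.

Finally, by symmetry, $1/\Lambda_d=-\E[\log(1-\rho^2(V^1)^2)]$. This lies between $\E[\rho^2]/d$ and $-\E[\log(1-(V^1)^2)]\sim1/d$. As $d\to\infty$, $R\to1/e$ in probability, so $\E[\rho^2]\to1$ and $\Lambda_d\sim d$.
\end{proof}

\section{Examples}
The examples of this section show the range of the preceding theorems. In all of them every boundary point is regular for the Dirichlet problem.

\subsection{Perforated balls}
Let $e_1$ be a unit vector, $z_k=(1-4^{-k})e_1$ and $q_k=4^{-k}/8$ for $k\ge1$. The closed balls $\overline{B}(z_k,4q_k)$ are disjoint and contained in $B(0,1)\setminus\{0\}$. We make holes near the points $z_k$. The third example adapts the grid domains of \cite{BB}.

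\begin{proposition}\label{prop:perf}
Let $\D=B(0,1)\setminus\bigcup_k\overline B(z_k,s_k)$ with $s_k=q_k^2$.
\begin{enumerate}
\item If $d\ge3$, then $\D$ satisfies \eqref{eq:hardy}, hence \eqref{eq:DH}, but it is not $\gamma$-thick for any $\gamma<d$.
\item If $d=2$, then $\limsup_{\eps\to0}\M_\infty(\eps)/\log^2\eps>0$.
\item Let $d\ge3$, $t>0$, and let $\eta(\eps)>0$ tend to $0$ with $\eps$. With another choice of holes,
\[
\limsup_{\eps\to0}\frac{\E_{(t,0)}[\N_\eps]}{\eta(\eps)\,\eps^{-(1-2/d)}}=\infty .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
1. Thickness fails at scale $q_k$ because $s_k/q_k\to0$. For $\varphi\in\mathcal C_c^\infty(]s,\infty[)$, put $\psi(u)=u^{(d-1)/2}\varphi(u)$. By the one-dimensional Hardy inequality,
\[
\int\varphi'^2u^{d-1}\dint u=\int\Big(\psi'^2+\frac{(d-1)(d-3)}{4u^2}\psi^2\Big)\dint u\ge\frac14\int\frac{\varphi^2u^{d-1}}{(u-s)^2}\dint u .
\]
So \eqref{eq:hardy} holds with $H=4$ outside any ball. Apply this to $u\in\mathcal C_c^\infty(\D)$ times a cut-off function equal to $1$ on $B(z_k,q_k)$ and supported in $B(z_k,2q_k)$. We get
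\[
\int_{B(z_k,q_k)}\frac{u^2}{\delta^2}\le C\int_{B(z_k,2q_k)}\Big(|\nabla u|^2+\frac{u^2}{(1-|y|)^2}\Big).
\]
Outside the balls $B(z_k,q_k)$ we have $\delta(y)\ge c(1-|y|)$. Summing over $k$ and using Hardy's inequality in $B(0,1)$ proves \eqref{eq:hardy}.

2. In the annulus $2s_k<|y-z_k|<q_k$ we have $s_k<\delta(y)<|y-z_k|$. Solving $-\Delta v=|y-z_k|^{-2}$ there with zero boundary values gives $\A_\infty(s_k)\ge\frac18\log^2(q_k/(2s_k))\ge c\log^2s_k$. We conclude by Theorem \ref{thm:order}.

3. We remove instead the closed balls of radius $r_k$ centered at the points of $(z_k+h_k\mathbb Z^d)\cap B(z_k,q_k)$, where $h_k^d=Kq_k^2r_k^{d-2}$. The constant $K$ and the radii $r_k\ll q_k$ are chosen below. Let $\eps_k=r_k^2/\kappa$.

There are $p_k,r_k^0>0$, independent of the holes, with the following property. With probability at least $p_k$, the path started at $0$ reaches the sphere $|y-z_k|=2q_k$ before time $t/2$, while staying at distance more than $r_k^0$ from the unit sphere and from the balls $B(z_j,2q_j)$, $j\ne k$.

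From that sphere, with a probability $p>0$ depending only on $d$, it stays in $B(z_k,3q_k)$ during a time $2q_k^2$ and spends half of this time in $B(z_k,q_k/2)$. In the latter ball $\delta\le\sqrt d\,h_k$. The probability that it ever comes within $2r_k$ of one of the centers in $B(z_k,q_k)$ is at most
\[
C(q_k/h_k)^d(r_k/q_k)^{d-2}=C/K .
\]
We fix $K$ so that this is at most $p/2$. If $r_k<r_k^0$ is small enough and $k$ is large, \eqref{eq:low} yields
\[
\E_{(t,0)}[\N_{\eps_k}]\ge c\,p_kq_k^2/h_k^2\ge c\,p_kq_k^2\,\eps_k^{-(1-2/d)} .
\]
It remains to take $r_k$ so small that $\eta(\eps_k)\le p_kq_k^2/k$.
\end{proof}

\subsection{A Cantor type domain}
\begin{thm}\label{thm:unstable}
Let $d\ge3$. There are a domain $\D\subset B(0,1)$ and a bi-Lipschitz homeomorphism $F$ of $\R^d$ such that, for small $\eps$,
\[
\M_\infty(\eps)\asymp|\log\eps|\ \mbox{ in }\D,\qquad \M_\infty(\eps)\asymp\log^2\eps\ \mbox{ in }F(\D).
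\]
On the other hand, if \eqref{eq:DH} holds in a bounded domain, then $\M_\infty(\eps)=O(\log^2\eps)$ in its image under any bi-Lipschitz homeomorphism of $\R^d$.
\end{thm}
In particular, this domain satisfies \eqref{eq:DH} but not \eqref{eq:hardy}. The idea is to slow the walk down in places that Brownian motion rarely visits, and then to move these places onto its typical route. On trees, the instability of harmonic measure was exploited by Benjamini \cite{Benjamini}, and by Ding and Peres \cite{DP} for hitting and mixing times. Our construction is a Euclidean version of their idea.

Let $U=B(0,1)$ and let $a<1/100$ be small, depending only on $d$. The alphabet is $\Sigma=5a\mathbb Z^d\cap B(0,1/3)$, and $S_i(y)=i+ay$ for $i\in\Sigma$. For a word $w=i_1\dots i_k$ of length $|w|=k$, put $S_w=S_{i_1}\circ\dots\circ S_{i_k}$, $U_w=S_w(U)$ and $2U_w=S_w(B(0,2))$. The balls $2U_{wi}$, $i\in\Sigma$, have disjoint closures contained in $S_w(B(0,1/2))$.

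Let $E=\bigcap_k\bigcup_{|w|=k}\overline U_w$ and $E_w=S_w(E)$. The domain $\Omega=U\setminus E$ is partitioned into the cells $Q_w=U_w\setminus\bigcup_iU_{wi}$. We denote by $\omega_x$ the harmonic measure of $\Omega$, and by $\pi_x(w)$ the probability of hitting $\overline U_w$ before leaving $\Omega$.

The \emph{inner} letters are those of $I=\{i\in\Sigma:|i|\le1/3-\sqrt a\}$. They form a majority when $a$ is small, so there is an involution $\varpi$ of $\Sigma$ with $\varpi(\Sigma\setminus I)\subset I$. It acts on words letter by letter. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:cantor}
If $a$ is small enough, there is $c_0>0$ such that, for every nonempty word $w$:
\begin{enumerate}
\item from any point of $\overline U_w$, the path hits $E_w$ before leaving $2U_w$ with probability at least $c_0$;
\item if $x\in\Omega\setminus U_w$, then $\sum_{i\in I}\omega_x(E_{wi})\le\frac18\,\omega_x(E_w)$.
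\end{enumerate}
\end{lemma}
The first point and the strong Markov property imply that
\begin{equation}\label{eq:pi}
c_0\pi_x(w)\le\omega_x(E_w)\le\pi_x(w),
\end{equation}
and that, if $x\in U_u$ and $w$ is a nonempty prefix of $u$,
\begin{equation}\label{eq:escape}
\P_x(\mbox{the path leaves $U_w$ before hitting $E$})\le(1-c_0)^{|u|-|w|}.
\end{equation}
It also shows that the points of $E$ are regular.

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Under a bi-Lipschitz map, a change of variables gives $H_{F(\D)}(r)\le C'H_\D(r/C')$, with $C'$ depending on $d$ and $F$. The last assertion thus follows from Theorem \ref{thm:hardy}, after scaling. By Theorem \ref{thm:order}, it remains to construct $\D$ and $F$ with $\A_\infty(r)\le C|\log r|$ in $\D$ and $\A_\infty(r)\ge c\log^2r$ in $F(\D)$.

\medskip\noindent\emph{Step 1. The two domains.} Let $\mu$ be a function on nonempty words with $0<\mu(w)\le|w|$. Fix a point $p$ with $|p|=3/4$ and a small constant $b\le1/2$, to be chosen in Step 4. For $|w|\ge1$, set
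\[
P_w=S_w(B(p,\tfrac1{16})),\qquad h_w=\frac{a^{|w|}}{16\sqrt{1+\mu(w)}},\qquad Z_w=(S_w(p)+h_w\mathbb Z^d)\cap P_w .
\]
The domain $\D(\mu)$ is obtained from $\Omega$ by removing the closed balls of radius $s_w=ba^{2|w|}\le h_w/8$ centered at the points of $Z_w$, for all $w$. These holes lie in $S_w(\{5/8<|y|<7/8\})\subset Q_w$. We take $\mu=1$ on single letters and
\[
\mu(wi)=\min(2\mu(w),|w|+1)\ \mbox{ if }i\in I,\qquad\mu(wi)=\mu(w)/2\ \mbox{ if }i\notin I .
\]
Let $\mu'=\mu\circ\varpi$, $\D=\D(\mu)$ and $\D'=\D(\mu')$.

Two finite families of disjoint, positively embedded closed balls in a connected manifold of dimension at least two are exchanged by a compactly supported diffeomorphism, by the disc theorem \cite[Chapter 8]{Hirsch}. So there is a diffeomorphism $\chi$ of $\R^d$, equal to the identity outside $B(0,1/2)$, which translates each $\overline U_i$ onto $\overline U_{\varpi i}$.

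Define $F_k$ as the identity outside $U$, as $S_{\varpi w}\circ\chi\circ S_w^{-1}$ on $Q_w$ for $|w|<k$, and as $S_{\varpi w}\circ S_w^{-1}$ on $U_w$ for $|w|=k$. Each $F_k$ is a $\mathcal C^1$ diffeomorphism, and its derivative and that of its inverse obey the same bounds as those of $\chi$ and $\chi^{-1}$. The sequence converges uniformly to a bi-Lipschitz map $F$, and $F(\D)=\D'$.

\medskip\noindent\emph{Step 2. Local estimates in $\D$.} Let $f=\delta^{-2}1_{\{\delta>r\}}$ on $\D$, so that $\A_\infty(r)\le\sup G_\D f$. Let $L\asymp|\log r|$ be the largest integer with $2a^L>r$. Then $f=0$ on $Q_w$ for $|w|>L$. On $Q_\emptyset$ we have $f\le C\max(r,1-|y|)^{-2}$, and a radial integration in $U$ bounds the contribution of this cell by $CL$.

Consider the \emph{collar} $s<|y-z|\le2s$ of a hole $\overline B(z,s)$. There $\delta(y)=|y-z|-s$. Let $\phi$ be the radial function which vanishes on the hole, is constant beyond the collar, and satisfies
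\[
\phi'(u)=u^{1-d}\int_u^{2s}\frac{v^{d-1}1_{\{v-s>r\}}}{(v-s)^2}\dint v\le\frac{C}{\max(r,u-s)},\qquad s<u<2s.
\]
By (P1) and (P3), the collar contributes at most $CL$ times the probability of visiting it before $\tau$. After such a visit, the path exits $\D$ on this very hole with probability at least $c$. So all the collars together contribute at most $CL$.

For $1\le|w|\le L$, let $f_w$ be the restriction of $f$ to $Q_w$ minus the collars. The set $E$ and the holes of the other cells are at distance at least $ca^{|w|}$ from $Q_w$. Therefore
\[
f_w(y)\le Ch_w^{-2}1_{Q_w}(y)+C\sum_{z\in Z_w}|y-z|^{-2}1_{\{r<|y-z|<h_w\}} .
\]
The Newtonian potential of the first term is at most $Ch_w^{-2}a^{2|w|}\le C(1+\mu(w))$. By Newton's theorem, the potential at $x$ of the term indexed by $z$ is at most $CL$, and it is at most $Ch_w^{d-2}|x-z|^{2-d}$ if $|x-z|\ge h_w$. The sum of the latter bounds over the lattice is at most $C(1+\mu(w))$. At most $C$ points of $Z_w$ are within $h_w$ of $x$, and none is when $x\in\partial Q_w$. Hence $G_\D f_w\le CL$ everywhere and, by (P3),
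\begin{equation}\label{eq:cell}
G_\D f_w(x)\le C(1+\mu(w))\,\P_x(\mbox{the path hits $\overline Q_w$ before leaving $\Omega$}),\qquad x\notin Q_w.
\end{equation}

\noindent\emph{Step 3. Summation over the cells.} Let $x\in Q_u$. The cell $Q_u$ contributes at most $CL$. By \eqref{eq:escape} and \eqref{eq:cell}, a proper prefix $w$ of $u$ contributes at most $CL(1-c_0)^{|u|-|w|-1}$, and these bounds sum to at most $CL$.

For any other word we have $x\notin U_w$, and by \eqref{eq:pi} the contribution is at most $C(1+\mu(w))\omega_x(E_w)$. Clearly $\sum_{1\le|w|\le L}\omega_x(E_w)\le L$. Moreover, by Lemma \ref{lem:cantor},
\[
\sum_{i\in\Sigma}\mu(wi)\,\omega_x(E_{wi})\le\Big(\frac28+\frac12\Big)\mu(w)\,\omega_x(E_w)=\frac34\,\mu(w)\,\omega_x(E_w).
\]
These words form a union of subtrees whose roots $v$ have pairwise disjoint sets $E_v$. Thus
\[
\sum_{x\notin U_w,\ |w|\le L}\mu(w)\,\omega_x(E_w)\le4\sum_{v:\,|v|\le L}\mu(v)\,\omega_x(E_v)\le4L .
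\]
We have proved that $\A_\infty(r)\le CL$ in $\D$.

\medskip\noindent\emph{Step 4. The lower bound in $\D'$.} Now $\delta$, $\tau_r$ and $h_w$ refer to $\D'$, and the path starts from $p$. We have $\omega_p(E)\ge c$. Draw a point of $E$ with law $\omega_p(\cdot\,|E)$ and let $w_k$ be the word of length $k$ such that it lies in $E_{w_k}$.

If $\varpi(i)\notin I$, then $i\in I$. So, by Lemma \ref{lem:cantor}, $\mu'$ is halved from $w_k$ to $w_{k+1}$ with conditional probability at most $1/8$. Otherwise $1/\mu'(w_{k+1})\le1/(2\mu'(w_k))+1/(k+1)$. The numbers $m_k=\E[1/\mu'(w_k)]$ therefore satisfy
\[
m_{k+1}\le\tfrac34\,m_k+\tfrac1{k+1},
\]
whence $m_k\le C/k$. By Jensen's inequality, $\sum_{|w|=k}\mu'(w)\omega_p(E_w)\ge ck$.

Define $n$ by $a^{3n+3}<r\le a^{3n}$, and let $g=\sum_{1\le|w|\le n}h_w^{-2}1_{P_w}$. In $\D'$ we have $\delta^{-2}\ge g/d$. Starting from $\partial U_w$, the mean time spent in $P_w$ before leaving the annulus $S_w(\{1/2<|y|<2\})\subset\Omega$ is at least $ca^{2|w|}$. From any point, the mean time spent in $P_w$ is at most $Ca^{2|w|}$. With \eqref{eq:pi} and (P3), this gives
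\[
G_\Omega g(p)\ge c_1n^2,\qquad \sup G_\Omega g\le C_1n^2,
\]
where $c_1$ and $C_1$ do not depend on $b$. Let $\mathcal E$ be the event that the path visits $\{g>0\}$ after $\tau_r$ and before leaving $\Omega$. By the strong Markov property,
\begin{equation}\label{eq:final}
d\,\A_\infty(r)\ge G_{\D'_r}g(p)\ge\big(c_1-C_1\P_p(\mathcal E)\big)n^2 .
\end{equation}
There are three possibilities for the point $B_{\tau_r}$.
\begin{itemize}
\item It is at distance $r$ from the unit sphere. Then $\mathcal E$ has conditional probability at most $Cr$, since $g$ vanishes outside $B(0,1/2)$.
\item It is at distance $r$ from $E$ or from a hole of a cell $Q_w$ with $|w|\ge2n$. Then it lies in some $U_u$ with $|u|=2n$. By \eqref{eq:escape}, $\mathcal E$ has conditional probability at most $(1-c_0)^{n-1}$.
\item It is at distance $r$ from a hole of a cell $Q_w$ with $|w|=k<2n$. This cell has at most $Ck^{d/2}$ holes. From $\partial U_w$, the path comes within $r$ of a given one with probability at most $C((r+s_w)/a^k)^{d-2}$. Since $\sum_{|w|=k}\pi_p(w)\le1/c_0$, this case has probability at most
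\[
C\sum_{k<2n}k^{d/2}(a^n+ba^k)^{d-2}\le Cb+o(1).
\]
\end{itemize}
Thus $\P_p(\mathcal E)\le Cb+o(1)$ as $r\to0$. If $b$ is small enough, \eqref{eq:final} yields $\A_\infty(r)\ge cn^2\ge c\log^2r$.
\end{proof}

\appendix
\section{Technical results}
\begin{lemma}\label{lem:mom}
The variables $(1-\rho)^{-1/4}$ and $(1-R)^{-1/4}$ are integrable.
\end{lemma}
\begin{proof}
The density of $R$ is proportional to $s^{d/2-1}\log^{d/2}(1/s)$, hence bounded on $[1/10,1]$. The function $1+es\log s$ has a double zero at $1/e$ and its second derivative is at least $e$ on $]0,1]$. So $2(1-\rho)\ge1-\rho^2\ge\frac e2(R-1/e)^2$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cantor}]
The constants in this proof do not depend on $a$.

1. The alphabet has $M\ge ca^{-d}$ letters, so $Ma^{d-1}\ge1$ for small $a$. Let $\nu$ be the probability measure which gives mass $M^{-|w|}$ to each $E_w$. If $a^{k+1}\le s\le a^k$, a ball of radius $s$ meets at most $C(s/a^{k+1})^d$ of the disjoint balls $U_w$ with $|w|=k+1$. Its measure is thus at most $C(s/a^k)^dM^{-k}\le Cs^{d-1}$.

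Consequently the Green potential of $\nu$ in $B(0,2)$ is continuous and bounded by $C$. It is at least $c$ on $\overline U$, harmonic off $E$, and zero on $\partial B(0,2)$. By optional stopping, the path started in $\overline U$ hits $E$ before leaving $B(0,2)$ with probability at least $c_0=c/C$. The first assertion follows by scaling.

2. We rescale $U_w$ to $U$. To go from $\partial U$ to some $E_i$ with $i\in I$ before leaving $\Omega$, the path must cross the shell
\[
\tfrac13-\tfrac34\sqrt a<|y|<\tfrac13-\tfrac14\sqrt a
\]
without hitting $E$. For small $a$, each point of this shell is within $5\sqrt d\,a$ of a point of $\Sigma$. By the first assertion, the path started there hits $E$ before moving by $10\sqrt d\,a$ with probability at least $c$.

Apply this at the successive hitting times of concentric spheres in the shell, spaced by $20\sqrt d\,a$. The probability of crossing is at most $(1-c)^{c/\sqrt a}$, which is below $c_0/8$ for small $a$. Hence $\sum_{i\in I}\omega_x(E_{wi})\le c_0\pi_x(w)/8\le\omega_x(E_w)/8$, by \eqref{eq:pi}.
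\end{proof}

\section{Consequences for the classical random walk on spheres}
Let $\D$ be bounded and $0<\beta<1$. The classical walk jumps from $y$ to a uniform point of the sphere of center $y$ and radius $\beta\delta(y)$. We denote by $\N_r^{\rm WOS}$ the number of steps needed to leave $\D_r$.

\begin{proposition}
If $\D_r\ne\emptyset$, then $\sup_x\E_x[\N_r^{\rm WOS}]\asymp1+\A_\infty(r)$, with constants depending only on $d$ and $\beta$.
\end{proposition}
\begin{proof}
Realize the walk by successive Brownian exits from balls. A step from $y$ has mean duration $\beta^2\delta^2(y)/(2d)$, and $(1-\beta)\delta(y)\le\delta\le2\delta(y)$ during this step. So the mean advance of the clock per step lies between two constants. The walk cannot stop before $\tau_r$, which gives the lower bound.

The mean advance of the clock between $\tau_r$ and the end of the current step is also bounded by a constant. Hence the mean number of steps started before $\tau_r$ is at most $C(1+\A_\infty(r))$. At the end of the last of these steps, $\delta\le2r/(1-\beta)$. With probability at least $c$, a bounded number of further steps, each directed nearly towards a closest boundary point, then stops the walk.

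The supremum to be estimated is finite, because the mean duration of each step is at least $\beta^2r^2/(2d)$ and $\D$ is bounded. We conclude by restarting, as in Step 4 of the proof of Theorem \ref{thm:order}.
\end{proof}

By this proposition and Theorem \ref{thm:order}, the estimates of $\M_\infty(\eps)$ in Theorems \ref{thm:worst}, \ref{thm:hardy} and \ref{thm:unstable} also hold for the classical walk, the logarithmic lower bound being immediate for it. Conversely, the three bounds \eqref{eq:BB} of Binder and Braverman hold for the walk on heat balls, with $r=\sqrt{\kappa\eps}$.

\end{document}
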